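\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\pn{\partial_\nu}
\def\ep{\epsilon}
\def\oH{\operatorname{H}}
\def\Ind{\operatorname{Ind}}
\def\ch{\operatorname{ch}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\Trace{\operatorname{Trace}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\wL{\widetilde{L}}
\def\chI{\ch_a^k(\Ind_a(D^+))}

\begin{document}

\title[Index bundles without transverse smoothness]
{Dirac Operators and Index Bundles\\ without Transverse Smoothness}
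\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Dirac operator along the leaves of a Riemannian foliation, we bound the difference between the Chern character of the $K$-theory index and a truncated Chern form of the index bundle in terms of the spectral density near zero. It follows that the two Chern characters agree in degree $2k$ as soon as the Novikov-Shubin invariants exceed $k$, with no smoothness assumption on any spectral projection. They also agree, with no Novikov-Shubin assumption, if the small spectral projections have uniformly bounded transverse derivatives. For non-Riemannian foliations, an example shows that even infinite Novikov-Shubin invariants do not suffice.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This paper compares the two Chern characters of a generalized Dirac operator $D$ along the leaves of a codimension $q$ foliation $F$ of a closed manifold. The first is that of the $K$-theory index, which is given by characteristic classes \cite{BH-I}. The second is that of the index bundle, that is, of the graded projection $P_0$ onto the leafwise kernel. Let $P_\ep$ be the spectral projection of $D^2$ for $(0,\ep)$. Benameur and Heitsch \cite[Theorem 4.2]{BH-II} proved that the two characters agree in Haefliger cohomology of degree $2k$ under three hypotheses:
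\begin{enumerate}
\item[(a)] $P_0$ is transversely smooth, and its transverse derivative $\pn P_0$ is bounded;
\item[(b)] the same holds for $P_\ep$ when $\ep$ is small;
\item[(c)] the Novikov-Shubin invariants of $D$ are greater than $k$.
\end{enumerate}
Heitsch and Lazarov \cite{HL99} had required invariants greater than $3q$, and it is conjectured in \cite{BH-II} that positive invariants are enough. The published form of the theorem concerns Riemannian foliations, see \cite{BHW}, and so do our positive results.

We show that (a) and (b) can both be dropped. Let $N(\ep)$ be the trace of $P_\ep$ for the transverse volume. Cutting off the Green operator of $D$ at $\ep$ gives a truncated Chern form $\ch^k_\ep(P_0)$, which is defined for every $D$. Our basic result is the unconditional inequality
$$
\big\|\chI-\ch^k_\ep(P_0)\big\|\ \le\ C\,\ep^{-k}N(\ep),\qquad 0<\ep\le1 .
$$
If (c) holds, or merely $\int_0^1\lambda^{-k}dN(\lambda)<\infty$, then $P_0$ automatically has a weak transverse derivative in $L^{2k}$. Its Chern form is then defined, and it represents $\chI$. If (a) holds, then (c) can be weakened to $\liminf \ep^{-k}N(\ep)=0$, which is optimal.

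We also show that (a) and (c) can both be dropped, provided the bound in (b) is uniform in $\ep$. That is how (b) is used in the proof in \cite{BH-II}. With this reading the conjecture is therefore true, and not even positivity is needed.

Benameur, Heitsch and Wahl \cite{BHW} gave an example on a torus with invariants $q/2$ in which the two characters differ. They presented it as a counterexample to the conjecture, and asked for conditions under which the conjecture holds. Their example does show that our inequality is sharp, and its projections have smooth kernels. However, we check in Section \ref{examples} that $\pn P_\ep$ is unbounded in it, so it does not satisfy (b).

It is natural to ask whether some Novikov-Shubin condition suffices for every foliation with Hausdorff graph. The answer is no. We construct a foliation for which $P_0=0$, every $P_\ep$ has a smooth kernel and $N(\ep)=O(e^{-1/(12\sqrt\ep)})$, while the Chern character of the index is not zero. Two cases of the conjecture are not settled here: non-Riemannian foliations satisfying (b), and the case where each $\pn P_\ep$ is bounded but nothing is known about the growth of the bounds.

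The closest earlier result without spectral hypotheses is due to Azzali, Goette and Schick \cite{AGS}. They treat the signature operator on normal coverings of fibre bundles, and expect their method to extend to foliations. We obtain the equality for the signature operator of any Riemannian foliation as a corollary. Defining Chern numbers of projections under a Sobolev condition is an idea from the theory of the quantum Hall effect \cite{BES}.

The paper is organized as follows. Section \ref{review} sets up a calculus for operators of low transverse regularity. Section \ref{index} represents the $K$-theory index by idempotents supported near the bottom of the spectrum. Section \ref{bundle} defines the Chern character of the index bundle. The main theorems are stated and proved in Section \ref{main}, and Section \ref{examples} contains the two examples.

\section{Notation and review}\label{review}

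Let $M$ be a closed manifold with an oriented foliation $F$ of even dimension $p$ and codimension $q$. Until Section \ref{examples}, $F$ is Riemannian and the metric is bundle-like. Let $\cG$ be the holonomy groupoid, with source $s$ and range $r$, and set $\wL_x=s^{-1}(x)$.

Let $\cS=\cS^+\oplus\cS^-$ be a Hermitian Clifford module for $TF$, with a unitary Clifford connection preserving the grading. Write $\pi_\pm$ for the two projections and $\alpha=\pi_+-\pi_-$. The generalized Dirac operator $D$ is the resulting family of self-adjoint operators on the spaces $L^2(\wL_x;r^*\cS)$. The spectral projections of $D^2$ for $\{0\}$, $(0,\ep)$ and $[\ep,\infty)$ are $P_0$, $P_\ep$ and $Q_\ep$. We always take $0<\ep\le 1$, and $C$ denotes constants independent of $\ep$.

Fix a finite good cover $\{U_i\}$ with transversals $T_i$, and let $T$ be their disjoint union. Choose $\chi_i\in C_c^\infty(U_i)$ with $\sum\chi_i^2=1$. The space $\cA^j_c(M/F)$ of Haefliger forms \cite{H80} is the quotient of $\cA_c^j(T)$ by the $C^\infty$ closure of the span of the forms $\omega-h^*\omega$, with $h$ a holonomy map. Its cohomology is $\oH^*_c(M/F)$. Some closure is needed in order to take limits of forms, here as in \cite{BH-II}. The one specified in \cite[Section 2]{BH11} is larger, so our equalities hold for it too.

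An \emph{invariant form} is a smooth holonomy invariant form on $T$ with coefficients in the orientation bundle. A closed invariant $(q-j)$-form $\beta$ pairs with $\oH^j_c(M/F)$ by $\langle[\omega],\beta\rangle=\int_T\omega\wedge\beta$. The next lemma is a version of a known duality, see \cite{Se85,N12}.

\begin{lemma}\label{duality}
A class in $\oH^j_c(M/F)$ which pairs to zero with all closed invariant forms is zero.
\end{lemma}

\begin{proof}
Let $K\subset T$ be the union of the projections of the supports of the $\chi_i$. Integration over the leaves is a continuous open surjection $\cA^{p+j}(M)\to\cA_c^j(M/F)$, and it factors through the forms supported in $K$. So $\cA_c^j(M/F)$ is a Fr\'echet quotient of the space of those forms.

Choose a relatively compact open set $T'\subset T$ containing $K$. Since $F$ is Riemannian, for small $\rho>0$ each holonomy germ between points of $T'$ extends to a holonomy isometry between the $\rho$-balls about them. Let $U$ be a Thom form of the tangent bundle of $T$, supported in the discs of radius $\rho/2$ and built only from the metric and its connection. For $\omega\in\cA_c(T')$, let $S\omega$ be the fibre integral of $\exp^*\omega\wedge U$. The operator $S$ has a smooth kernel and commutes with $d$. The homotopy $\exp(tv)$ gives a continuous operator $H$ with $1-S=dH+Hd$. Both operators commute with isometries between $\rho$-balls.

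Hence, if $Z$ is an invariant current on $T$, then $Z\circ S$ and $Z\circ H$ are invariant currents on $T'$. They extend invariantly to $T$, because $T'$ meets every leaf, and $Z\circ S$ is an invariant form. The invariant currents are the dual of $\cA_c(M/F)$, so by the Hahn-Banach theorem $S$ and $H$ descend to $\cA_c(M/F)$. There $S$ is compact.

The map $(\eta,\omega)\mapsto d\eta+S\omega$, with $\omega$ closed, is onto the closed Haefliger forms. A compact perturbation of a surjection of Fr\'echet spaces has closed range \cite{Sch}, so $d$ has closed range. A non-zero class is therefore detected by a closed invariant current $Z$, and so by the closed invariant form $Z\circ S$.
\end{proof}

For $\zeta\in\oH_c^j(M/F)$ and an integrable $j$-form $\omega$ on $T$, set
$$
\|\zeta-\omega\|=\sup\Big\{\Big|\langle\zeta,\beta\rangle-\int_T\omega\wedge\beta\Big|\ :\ \beta\text{ closed and invariant},\ \sup|\beta|\le1\Big\}.
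$$
We say that $\omega$ \emph{represents} $\zeta$ if this number is zero. By Lemma \ref{duality}, a form represents at most one class. For a smooth closed Haefliger form, this is its usual class.

An \emph{operator of degree $j$} is a measurable $\cG$-invariant family $A=(A_x)_{x\in T}$, where $A_x$ is an operator on $L^2(\wL_x;r^*\cS)$ with coefficients in $\wedge^jT_x^*T$. Families which agree almost everywhere are identified, and $\|A\|$ is the essential supremum of the $\|A_x\|$. All signs refer to this degree, and not to the grading of $\cS$. We call $A$ \emph{smoothing} if $D^mAD^n$ is bounded for all $m,n\geq0$. Thus $P_0$ and $P_\ep$ are always smoothing.

The map $r:s^{-1}(T)\to M$ is a local diffeomorphism. Let $\nabla^\nu$ be the covariant derivative on $s^{-1}(T)$ in the directions normal to the leaves, and set
$$
\pn A=[\nabla^\nu,A],\qquad \theta=(\nabla^\nu)^2 .
$$
These are the restrictions to $T$ of the objects in \cite[Section 3]{BH-II}. Nothing is lost by restricting, since only components normal to $F$ enter the Haefliger trace.

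Each $x_0\in T$ is the centre of a ball $B$ such that sliding along normal geodesics identifies $s^{-1}(B)$ with $B\times\wL_{x_0}$, see \cite{W83}. Trivialize $\cS$ along these geodesics by parallel transport. Holonomy preserves lengths, so this chart is made from the exponential map of the compact manifold $M$ applied to short vectors. Hence all the geometric data have uniformly bounded derivatives of every order in it. The $D_x$ become a smooth family of uniformly elliptic operators on a fixed scale of Sobolev spaces. Moreover $\nabla^\nu=d+\Gamma$, where $\Gamma$ is a one-form with values in first order leafwise differential operators with scalar symbol.

It follows that $\pn D$ and $\theta$ are leafwise differential operators of order at most one with bounded coefficients. In particular, by ellipticity,
\begin{equation}\label{elliptic}
\|(\pn D)\psi\|+\|\theta\psi\|\le C(\|\psi\|+\|D\psi\|),
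\end{equation}
and their products with smoothing operators are smoothing.

For smoothing $A$ we read $\pn A=dA+[\Gamma,A]$ in the sense of distributions in $x$. The Leibniz rule holds for a product of smoothing operators whose derivatives $\pn$ are bounded. Indeed it holds after mollifying both factors in $x$, and the mollified families converge boundedly and strongly almost everywhere. It also holds when one factor is a differential operator.

For $x\in T_i$, let $\chi_x$ be the restriction of $\chi_i$ to the plaque through $x$, viewed as a function on $\wL_x$. The Haefliger trace of a smoothing operator is given by the form
$$
(\Tr A)(x)=\Trace(\chi_xA_x\chi_x)\in\wedge T^*_xT .
$$
The bounded invariant families of operators on $\wedge T_x^*T\otimes L^2(\wL_x;r^*\cS)$ form a von Neumann algebra $\cN$. It contains our bounded operators, with forms acting by exterior product. Since the transverse volume is invariant,
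$$
\tau(A)=2^{-q}\int_T\Trace_{\wedge T_x^*T\otimes L^2}(\chi_xA_x\chi_x)\,dx
$$
is a faithful normal semifinite trace on $\cN$, \cite{Con79}. We write $L^m$ for $L^m(\cN,\tau)$, and use H\"older's inequality for the norms $\|\cdot\|_m$, \cite{FK}. Smoothing operators lie in every $L^m$, because $(1+D^2)^{-n}$ has a bounded kernel for large $n$. Writing $A$ as a product of two elements of $L^2$ and using the Cauchy-Schwarz inequality gives
\begin{equation}\label{L1}
\int_T|\Tr A|\le C\|A\|_1 .
\end{equation}
So $\Tr$ extends to operators in $L^1$.

The \emph{spectral density} of $D$ is $N(\ep)=\tau(P_\ep)$. Normality of $\tau$ implies that $N(\ep)\to0$ as $\ep\to0$. We say that the Novikov-Shubin invariants are greater than $k$ if $N(\ep)=O(\ep^{k'})$ for some $k'>k$. In \cite{BH-II} this bound is required of $\Tr P_\ep$ uniformly on $T$. We require it only on average.

Let $\Omega$ be the space of smoothing operators $A$ for which $\pn A$ is smoothing. By the Leibniz rule and the identities $\pn^2=[\theta,\cdot\,]$ and $\pn\theta=\pn\pi_\pm=0$, it is a graded algebra, stable under $\pn$ and under multiplication by $D$, $\theta$ and $\pi_\pm$.

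\begin{lemma}\label{trace}
Let $\beta$ be a closed invariant form and $\tau_\beta(A)=\int_T\Tr A\wedge\beta$. Then $\tau_\beta$ is a graded trace on $\Omega$, and it vanishes on $[\theta,A]$, $[\pi_\pm,A]$ and $\pn A$ for $A\in\Omega$.
\end{lemma}

\begin{proof}
Operators $A,B\in L^2$ have square integrable kernels on $\cG$, and $\tau_\beta(AB)$ is the integral over $\cG$ of $\tr(K_A(\gamma^{-1})K_B(\gamma))\wedge\beta$ against the leafwise volumes. Since $\beta$ is invariant, the substitution $\gamma\mapsto\gamma^{-1}$ gives the graded trace property for such $A$ and $B$. Now let $Z$ be $\theta$ or $\pi_\pm$, and let $\Delta=(1+D^2)^n$ with $n$ large. Using this property twice,
$$
\tau_\beta(Z\Delta^{-1}\cdot\Delta A)=\tau_\beta(\Delta AZ\cdot\Delta^{-1})=\tau_\beta(AZ).
$$
In a chart, integration by parts along the leaf gives $\Trace[\Gamma,\chi^2A]=0$. So, as distributions on $T$,
$$
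d\Tr A=\Tr\pn A+\Trace(\pn(\chi^2)A).
$$
The left side pairs to zero with $\beta$. The pairing of the last term with $\beta$ is the integral over $M$ of $\sum_i d(\chi_i^2)\wedge\tr K_A(y,y)\wedge\beta$ against the leafwise volume. It vanishes because $\sum\chi_i^2=1$.
\end{proof}

\section{The $K$-theory index}\label{index}

In this section we represent the Chern character of the index by functions of $D$ with small support. We begin with the transverse derivatives of such functions. Set $D_\ep=D/\sqrt\ep$.

\begin{lemma}\label{calculus}
Let $g$ be a Schwartz function on $\R$.
\begin{enumerate}
\item[(i)] We have $g(D_\ep)\in\Omega$, $\|\pn g(D_\ep)\|\le C\ep^{-1/2}$ and $\|\theta g(D_\ep)\|\le C$.
\item[(ii)] Put $g^{[1]}(\lambda)=(g(\lambda)-g(0))/\lambda$ and $g^{[1]}(0)=g'(0)$. Then
$$
(\pn g(D))P_0=g^{[1]}(D)(\pn D)P_0,\qquad P_0\,\pn g(D)=P_0(\pn D)g^{[1]}(D).
$$
\item[(iii)] If $\pn D=B_1D+DB_2$ with $B_1,B_2$ bounded, then $\|\pn g(D_\ep)\|\le C$.
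\end{enumerate}
\end{lemma}

\begin{proof}
The Helffer-Sj\"ostrand formula \cite{HS} gives a complex measure $\mu$ on the strip $|\operatorname{Im}z|\le1$ with
$$
g(\lambda)=\int(\lambda-z)^{-1}d\mu(z),\qquad \int(1+|z|)\,|\operatorname{Im}z|^{-2}\,d|\mu|(z)<\infty .
$$
In a chart the resolvent depends smoothly on $x$ in norm. Differentiating it gives
\begin{equation}\label{HSformula}
\pn g(D_\ep)=-\int(D_\ep-z)^{-1}\,\ep^{-1/2}(\pn D)\,(D_\ep-z)^{-1}d\mu(z).
\end{equation}
By \eqref{elliptic} and $\|D\psi\|\le\|D_\ep\psi\|$, the integrand has norm at most $C\ep^{-1/2}(1+|z|)|\operatorname{Im}z|^{-2}$. This justifies the differentiation and proves the first bound in (i). The second follows from \eqref{elliptic}. The Leibniz rule, applied to the Schwartz function $D^mg(D_\ep)D^n$ of $D$, now shows that $D^m(\pn g(D_\ep))D^n$ is bounded. So $g(D_\ep)\in\Omega$.

For (ii), take $\ep=1$ in \eqref{HSformula}, and use $(D-z)^{-1}P_0=-z^{-1}P_0$ and $g^{[1]}(\lambda)=\int z^{-1}(\lambda-z)^{-1}d\mu(z)$. For (iii), substitute $\ep^{-1/2}\pn D=B_1D_\ep+D_\ep B_2$ in \eqref{HSformula}.
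\end{proof}

For $a\in\Omega$ of degree zero, let $w_k(a)$ be the sum of all words of total degree $2k$ in the two letters $\pn a$ and $a\theta a$, which have degrees one and two. In particular $w_0(a)=1$. Set
$$
\omega_k(a)=c_k\Tr\big(a\,w_k(a)\big),\qquad c_k=\frac{(-1)^k}{k!\,(2i\pi)^k}.
$$
We call $a$ \emph{admissible} if $\pi_-+a$ is an idempotent.

To interpret $\omega_k$, recall Connes' $X$-trick, \cite[p.~229]{Con94}, \cite[Section 3]{BH-II}. It makes $M_2(\Omega)$ a graded differential algebra, with product $A*B=A\,\mathrm{diag}(1,\theta)B$. The algebra $\Omega$ sits in the upper left corner, and for $a$ of degree zero
$$
\delta a=\begin{pmatrix}\pn a&a\\a&0\end{pmatrix}.
$$
A functional with the properties in Lemma \ref{trace} gives a closed graded trace $\Phi_\beta(A)=\tau_\beta(A_{11})-(-1)^{\deg A}\tau_\beta(A_{22}\theta)$ on it. The second row of $a(\delta a)^m$ is zero, and its upper left entries $u_m$ satisfy $u_{m+1}=u_m\pn a+u_{m-1}a\theta a$, with $u_0=a$ and $u_{-1}=0$. Hence
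$$
c_k\,\Phi_\beta\big(a(\delta a)^{2k}\big)=\int_T\omega_k(a)\wedge\beta .
$$

\begin{lemma}\label{homotopy}
If $a_t$ is a polynomial path of admissible elements and $\beta$ is closed and invariant, then $\int_T\omega_k(a_t)\wedge\beta$ is independent of $t$.
\end{lemma}

\begin{proof}
Let $\pi_\pm$ act entrywise on $M_2(\Omega)$. They commute with $\theta$ and $\pn$, so we may adjoin them with $\delta\pi_\pm=0$. By Lemma \ref{trace}, $\Phi_\beta$ kills their commutators with $M_2(\Omega)$. The cochain $\Phi_\beta(a^0\delta a^1\cdots\delta a^{2k})$ is cyclic, so
$$
\frac d{dt}\Phi_\beta\big(a(\delta a)^{2k}\big)=(2k+1)\,\Phi_\beta\big(\dot a(\delta a)^{2k}\big).
$$
The idempotent $e=\pi_-+a$ commutes with $(\delta e)^2=(\delta a)^2$, while $\dot a=e\dot a(1-e)+(1-e)\dot ae$. So the right side is zero.
\end{proof}

Let $g_0$ be an even and $g_\pm$ be odd Schwartz functions with $g_+g_-=g_0(1-g_0)$. Multiplying $2\times2$ matrices shows that
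\begin{equation}\label{triple}
\alpha\,g_0(D_\ep)+\pi_+\,g_+(D_\ep)+\pi_-\,g_-(D_\ep)
\end{equation}
is admissible. For an even Schwartz function $f$ with $f(0)=1$, let $a(f)$ be the element \eqref{triple} given by
$$
g_0=f^2,\qquad g_+=-f(1-f^2)/\lambda,\qquad g_-=-\lambda f .
$$
For $f=e^{-\lambda^2/2}$, the idempotent $\pi_-+a(f)$ is the heat idempotent $P(tD)$ of \cite[Proposition 2.5]{BH-II}, with $t=1/\ep$. Corollary 3.6 of that paper says that for this $f$ the form $\omega_k(a(f))$ is closed, with Haefliger class $\chI$. Linear interpolation between two choices of $f$ gives a polynomial path of admissible elements. So $\omega_k(a(f))$ represents $\chI$ for every $f$.

From now on, fix even functions $f,f_0\in C_c^\infty(-1,1)$, both equal to $1$ near $0$, with $f=1$ on the support of $f_0$. Let $a_\ep$ be the element \eqref{triple} given by
\begin{equation}\label{gs}
g_0=f^2,\qquad g_+=-f(1-f^2)/\lambda,\qquad g_-=-\lambda f(1-f_0).
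\end{equation}
These three functions are supported in $(-1,1)$. Near $0$ they are constant, with values $1$, $0$ and $0$.

\begin{proposition}\label{reps}
{\rm(i)} For every $\ep$, the form $\omega_k(a_\ep)$ represents $\chI$.

{\rm(ii)} Suppose that $\pn P_\ep$ is bounded for some $\ep$. Then $P_0,P_\ep\in\Omega$, and $\omega_k(\alpha(P_0+P_\ep))$ represents $\chI$.
\end{proposition}

\begin{proof}
Both $g_+$ and $g_0(1-g_0)$ vanish on the support of $f_0$. So taking $g_-=-\lambda f(1-tf_0)$ gives an admissible path from $a(f)$ to $a_\ep$. This proves (i).

For (ii), choose an even $h\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. Then $P_\ep=h(D_\ep)P_\ep h(D_\ep)$, so $P_\ep\in\Omega$ by the Leibniz rule. Also $P_0=f(D_\ep)-f(D_\ep)P_\ep\in\Omega$.

The projection $\Pi=P_0+P_\ep$ commutes with $D$ and $\pi_\pm$. If $a$ has the form \eqref{triple}, then $\pi_-+\Pi a=\Pi(\pi_-+a)+(1-\Pi)\pi_-$, so $\Pi a$ is admissible. Thus $\Pi\,a((1-t)f+th)$ is an admissible polynomial path from $\Pi a(f)=a(f)$ to
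$$
\Pi a(h)=\alpha\Pi-\pi_-D_\ep\Pi .
$$
Finally, $\alpha\Pi-t\pi_-D_\ep\Pi$ is admissible for all $t$, and joins this element to $\alpha\Pi$. Apply Lemma \ref{homotopy} to both paths.
\end{proof}

\section{The Chern character of the index bundle}\label{bundle}

If $P_0$ is differentiable, the equation $DP_0=0$ expresses $\pn P_0$ through the Green operator of $D$. A truncation of this expression makes sense for every $D$. Set $G_\ep=D^{-1}Q_\ep$ and
$$
A_\ep=-G_\ep(\pn D)P_0-P_0(\pn D)G_\ep,\qquad R_\ep=P_0(A_\ep^2+\theta)P_0 .
$$
Since $P_0$ is smoothing, these operators are bounded and lie in every $L^m$. We use the convention $R_\ep^0=P_0$.

\begin{definition}
The \emph{truncated Chern form} of the index bundle is
$$
\ch^k_\ep(P_0)=c_k\Tr(\alpha R_\ep^k).
$$
For $k\ge1$, the index bundle is \emph{$k$-summable} if $A_\ep$ has a limit $A$ in $L^{2k}$ as $\ep\to0$. Its \emph{Chern form} is then
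$$
\ch^k(P_0)=c_k\Tr\big(\alpha\,(P_0(A^2+\theta)P_0)^k\big).
$$
Every index bundle is $0$-summable, with $\ch^0(P_0)=\Tr(\alpha P_0)$.
\end{definition}

By H\"older's inequality and \eqref{L1}, the Chern form is the limit of the truncated forms in $L^1(T)$.

We record an algebraic identity. Let $B$ be bounded of degree one, with $\alpha B=B\alpha$ and $P_0B=B(1-P_0)$. Let $w$ be the sum of the words of degree $2k$ in $\alpha B$ and $P_0\theta P_0$. Then
\begin{equation}\label{words}
\alpha P_0\,w=\alpha\,\big(P_0(B^2+\theta)P_0\big)^k .
\end{equation}
Indeed each word contains $\alpha$ an even number of times, $P_0B^mP_0=0$ for odd $m$, and $B^2$ commutes with $P_0$.

\begin{proposition}\label{bounded}
If $\pn P_0$ is bounded, then the index bundle is $k$-summable for all $k$, with $A=\pn P_0$. Moreover $\ch^k(P_0)=\omega_k(\alpha P_0)$, which is the Chern form of \cite[Definition 3.8]{BH-II}.
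\end{proposition}

\begin{proof}
Differentiating $P_0^2=P_0$ gives $P_0\,\pn P_0=(\pn P_0)(1-P_0)$. Differentiating $DP_0=0=P_0D$ gives $Q_\ep\,\pn P_0=-G_\ep(\pn D)P_0$ and $(\pn P_0)Q_\ep=-P_0(\pn D)G_\ep$. Hence $A_\ep=(1-P_\ep)(\pn P_0)(1-P_\ep)$, and for $k\geq1$,
$$
\|\pn P_0-A_\ep\|_{2k}\le2\|\pn P_0\|\,N(\ep)^{1/2k}\longrightarrow0 .
$$
The last assertion is \eqref{words} with $B=\pn P_0$.
\end{proof}

The next lemma is what allows us never to differentiate $P_\ep$.

\begin{lemma}\label{compress}
If $g\in C_c^\infty(-1,1)$ and $g'(0)=0$, then
$$
(1-P_\ep)\,\big(\pn g(D_\ep)\big)\,(1-P_\ep)=g(0)A_\ep .
$$
\end{lemma}

\begin{proof}
Write $1-P_\ep=P_0+Q_\ep$. Choose $h\in C_c^\infty(-1,1)$ with $g=gh$. Then
$$
\pn g(D_\ep)=(\pn g(D_\ep))\,h(D_\ep)+g(D_\ep)\,\pn h(D_\ep).
$$
Since $h(D_\ep)Q_\ep=0=Q_\ep g(D_\ep)$, we get $Q_\ep(\pn g(D_\ep))Q_\ep=0$. The other three blocks are given by Lemma \ref{calculus}(ii), applied to $g(\lambda/\sqrt\ep)$. The divided difference of this function is $0$ at $\lambda=0$, and is $-g(0)/\lambda$ for $\lambda^2\ge\ep$.
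\end{proof}

\begin{proposition}\label{automatic}
Let $k\ge1$ and suppose that $\int_{(0,1)}\lambda^{-k}dN(\lambda)<\infty$. Then $\ep^{-k}N(\ep)\to0$, the index bundle is $k$-summable, and $A=\pn P_0$ in the sense of distributions.
\end{proposition}

\begin{proof}
First, $\ep^{-k}N(\ep)\le\int_{(0,\ep)}\lambda^{-k}dN\to0$. Next, for $\ep'<\ep$,
$$
\|G_{\ep'}-G_\ep\|_{2k}^{2k}=\int_{[\ep',\ep)}\lambda^{-k}\,dN(\lambda).
$$
As $(\pn D)P_0$ and $P_0\,\pn D$ are bounded, $A_\ep$ is Cauchy in $L^{2k}$. The hypothesis for $k$ implies the one for $1$, so $A_\ep\to A$ in $L^2$ as well. With $g_0$ as in \eqref{gs}, Lemmas \ref{compress} and \ref{calculus}(i) give
$$
\|g_0(D_\ep)-P_0\|_2\le CN(\ep)^{1/2},\qquad
\|\pn g_0(D_\ep)-A_\ep\|_2\le C\big(N(\ep)/\ep\big)^{1/2}.
$$
Both bounds tend to zero. So the kernels of $g_0(D_\ep)$ and $\pn g_0(D_\ep)$ converge in $L^2(\cG)$ to those of $P_0$ and $A$. Hence $\pn P_0=A$.
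\end{proof}

In both propositions, then, $\ch^k(P_0)$ is given by the usual Chern-Weil formula in $P_0$ and its derivative.

\section{Proofs of the main theorems}\label{main}

Fix an integer $k$ with $0\le 2k\le q$. We first remove the smoothness hypotheses from \cite[Theorems 4.1 and 4.2]{BH-II}.

\begin{theorem}\label{NS}
Let $D$ be a generalized Dirac operator along a Riemannian foliation of a closed manifold. Suppose that its Novikov-Shubin invariants are greater than $k$, or only that $\int_{(0,1)}\lambda^{-k}dN(\lambda)<\infty$. Then the index bundle is $k$-summable, and $\ch^k(P_0)$ represents $\chI$. In particular, if the invariants are greater than $q/2$, the two Chern characters agree in all degrees.
\end{theorem}

This follows from Proposition \ref{automatic} and the following stronger result.

\begin{theorem}\label{inequality}
For every generalized Dirac operator along a Riemannian foliation of a closed manifold, there is a constant $C$ such that
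$$
\big\|\chI-\ch^k_\ep(P_0)\big\|\le C\,\ep^{-k}N(\ep)\qquad\text{for }0<\ep\le1 .
$$
If the index bundle is $k$-summable, for instance if $\pn P_0$ is bounded, then
$$
\big\|\chI-\ch^k(P_0)\big\|\le C\,\liminf_{\ep\to0}\ \ep^{-k}N(\ep).
$$
\end{theorem}

\begin{proof}
Put $P'=1-P_\ep$ and $\ell(\ep)=1+\|\pn a_\ep\|$. By Lemma \ref{calculus}(i), $\|a_\ep\|$ and $\|a_\ep\theta a_\ep\|$ are bounded independently of $\ep$, and $\ell(\ep)\le C\ep^{-1/2}$. The projection $P'$ commutes with $\pi_\pm$, and $\alpha$ commutes with $\theta$. So the properties of the functions \eqref{gs} and Lemma \ref{compress} give
$$
P'a_\ep=a_\ep P'=\alpha P_0,\qquad P'(\pn a_\ep)P'=\alpha A_\ep,\qquad P'(a_\ep\theta a_\ep)P'=P_0\theta P_0 .
$$

In each term of $a_\ep w_k(a_\ep)$, insert $1=P'+P_\ep$ after the initial $a_\ep$ and after every letter, and expand. The terms in which only $P'$ occurs add up to $\alpha R_\ep^k$, by \eqref{words} with $B=A_\ep$. The number of other terms depends only on $k$. Each of them has the form $XP_\ep Y$ with $\|X\|\,\|Y\|\le C\ell(\ep)^{2k}$, since a word contains $\pn a_\ep$ at most $2k$ times. As $\|P_\ep\|_1=N(\ep)$,
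$$
\|a_\ep w_k(a_\ep)-\alpha R_\ep^k\|_1\le C\,\ell(\ep)^{2k}N(\ep).
$$
By \eqref{L1} and Proposition \ref{reps}(i),
\begin{equation}\label{master}
\big\|\chI-\ch^k_\ep(P_0)\big\|\le C\,\ell(\ep)^{2k}N(\ep).
\end{equation}
This gives the first inequality. For the second, let $\ep\to0$ along a sequence realizing the lower limit.
\end{proof}

\begin{remark}
If $P_0=0$ and $\chI\neq0$, the theorem and Lemma \ref{duality} give a lower bound $N(\ep)\ge c\,\ep^k$, with $c>0$, for all $\ep\le1$.
\end{remark}

We now turn to the conjecture of \cite{BH-II}.

\begin{theorem}\label{conjecture}
Let $F$ be Riemannian, and suppose that $\pn P_{\ep_n}$ is bounded for each member of a sequence $\ep_n\to0$. Then $\pn P_0$ is bounded. If in addition
$$
\|\pn P_{\ep_n}\|^{2k}\,N(\ep_n)\longrightarrow0,
$$
then $\ch^k(P_0)$ represents $\chI$. In particular, the two Chern characters agree in all degrees in each of the following cases.
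\begin{enumerate}
\item[(i)] $\sup_n\|\pn P_{\ep_n}\|<\infty$, with no condition on the Novikov-Shubin invariants.
\item[(ii)] The invariants are positive, and $\|\pn P_{\ep_n}\|=O(\ep_n^{-b})$ for every $b>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ep=\ep_n$ and $\Pi=P_0+P_\ep$. By Proposition \ref{reps}(ii), $\pn P_0$ is bounded and $\omega_k(\alpha\Pi)$ represents $\chI$. Expand $\alpha\Pi\,w_k(\alpha\Pi)$ using
$$
\Pi=P_0+P_\ep,\qquad \pn\Pi=\pn P_0+P_\ep\,\pn P_\ep+(\pn P_\ep)P_\ep .
$$
The terms involving only $P_0$ add up to $\alpha P_0w_k(\alpha P_0)$. Every other term has a factor $P_\ep$. Also $\|\theta P_\ep\|\le C$ by \eqref{elliptic}. So \eqref{L1} and Proposition \ref{bounded} give
$$
\big\|\chI-\ch^k(P_0)\big\|\le C\,(1+\|\pn P_{\ep_n}\|)^{2k}N(\ep_n).
$$
Since $N(\ep_n)\to0$, the right side tends to zero under the stated hypothesis, and that hypothesis holds in cases (i) and (ii).
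\end{proof}

For the signature operator, \eqref{master} needs no help from the spectrum. For normal coverings of fibre bundles the following equality is due to \cite{AGS}. The regularity of $P_0$ in this case is known, see \cite[Theorem 4.4]{BH11}.

\begin{corollary}
Let $D$ be the leafwise signature operator of a Riemannian foliation, with coefficients in a flat unitary bundle over $M$. Then $\pn P_0$ is bounded, and $\ch^k(P_0)$ represents $\chI$ for all $k$.
\end{corollary}

\begin{proof}
Here $D=d_F+d_F^*$ and $d_F^*=\pm\alpha d_F\alpha$. The flow of the normal lift of a vector field on $T$ maps leaves to leaves, and the coefficient bundle is flat on all of $M$. So the Lie derivative along this lift commutes with $d_F$. It differs from $\nabla^\nu$ by a bundle map $b$ pulled back from $M$. Hence
$$
\pn D=[b,d_F]+[\alpha b\alpha,d_F^*].
$$
Let $e$ and $e'$ be the projections onto the closures of the ranges of $d_F$ and $d_F^*$. Then $d_F=eD=De'$ and $d_F^*=e'D=De$. So $\pn D=B_1D+DB_2$ with $B_1,B_2$ bounded.

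By Lemma \ref{calculus}(iii), $\ell(\ep)$ and $\|\pn g_0(D_\ep)\|$ are bounded independently of $\ep$. Since $g_0(D_\ep)\to P_0$, the operator $\pn P_0$ is a weak limit of the $\pn g_0(D_\ep)$, and so is bounded. Now let $\ep\to0$ in \eqref{master} and use Proposition \ref{bounded}.
\end{proof}

\section{Two examples}\label{examples}

In both examples $M$ is oriented, $TF$ is trivial, and $D$ is the leafwise spin Dirac operator twisted by a Hermitian line bundle $E$ which is flat along the leaves. This use of leafwise flat bundles goes back to Lusztig \cite{L72}. The index theorem of \cite{BH-I}, recalled in \cite[Section 3]{BH-II}, states that $\ch_a(\Ind_a(D^+))=\int_F\widehat A(TF)\ch(E)$. Integrating over $T$, we see that
\begin{equation}\label{nonzero}
\int_M\ch(E)\ne0\quad\Longrightarrow\quad\ch_a^{q/2}(\Ind_a(D^+))\ne0 .
\end{equation}

The first example is that of \cite{BHW}. The signature operator used there is a sum of copies of our $D$. Let $n=2k$ and $M=\T^n\times\T^n$, with coordinates $(x,w)$. The leaves are the level sets of the functions $z_j=w_j-\kappa_jx_j$, where the $\kappa_j$ are irrational, and the normal bundle is spanned by the $\partial/\partial w_j$. Sections of $E$ are functions on $\R^{2n}$ with
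$$
\phi(x+m,w+m')=e^{2i\pi\langle m,w\rangle}\phi(x,w),\qquad m,m'\in\Z^n,
$$
and the connection is $d-2i\pi\sum x_j\,dw_j$.

After the gauge transformation $\exp(i\pi\sum\kappa_jx_j^2)$, the connection is $d-2i\pi\sum x_j\,dz_j$ in the coordinates $(x,z)$. Thus $D$ is a flat Dirac operator on $\R^n$, independent of $z$. Hence $P_0=0$, and $N(\ep)$ is a constant times $\ep^k$. Since $\int_M\ch(E)=\pm1$, we have $\chI\ne0$. So the order $\ep^{-k}N(\ep)$ in Theorem \ref{inequality} is attained, and its lower limit condition for equality cannot be relaxed to $N(\ep)=O(\ep^k)$. Multiplying $M$ by a transverse torus gives the same conclusion in every codimension $q\ge2k$.

In the same coordinates,
$$
\pn P_\ep=-2i\pi\sum_j dz_j\,[x_j,P_\ep],
$$
where $x_j$ is a linear coordinate on the whole leaf $\R^n$. The operator $P_\ep$ is the Fourier multiplier by the characteristic function of an ellipsoid. So $[x_j,P_\ep]$ is the multiplier by a derivative of that function, which is a non-zero measure on the boundary. Therefore $\pn P_\ep$ is unbounded for every $\ep$, and there is no conflict with Theorem \ref{conjecture}. The argument for boundedness in \cite{BHW} takes $x_j\in(0,1)$. In that trivialization the transition functions along a leaf depend on $w$, and $\partial/\partial w_j$ does not commute with $P_\ep$.

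The second example shows that Theorems \ref{NS} and \ref{inequality} fail for non-Riemannian foliations, whatever exponent is used.

\begin{theorem}\label{sol}
There is a closed $8$-manifold with a codimension $4$ foliation, having Hausdorff graph and an invariant transverse volume, and a leafwise Dirac operator $D$, such that:
\begin{enumerate}
\item[(i)] $P_0=0$, and every $P_\ep$ has a smooth kernel on $\cG$;
\item[(ii)] $\tr P_\ep(y,y)\le e^{-1/(12\sqrt\ep)}$ for all $y\in M$ and $\ep\le1/9$;
\item[(iii)] $\ch^2_a(\Ind_a(D^+))\ne0$.
\end{enumerate}
\end{theorem}

We first estimate the spectral density of the model operator. Let $\mathrm{Sol}$ be $\R^3$ with the homogeneous metric $e^{-2t}dx^2+e^{2t}dy^2+dt^2$. In the frame $e^t\partial_x,\ e^{-t}\partial_y,\ \partial_t$, the contributions of the two warping factors to the Dirac operator cancel. That operator is therefore
$$
D_3=-i(\sigma_1e^t\partial_x+\sigma_2e^{-t}\partial_y+\sigma_3\partial_t),
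$$
where the $\sigma_j$ are the Pauli matrices.

\begin{lemma}\label{density}
For $0<\lambda\le1/3$, the kernel of the spectral projection of $D_3$ for $[-\lambda,\lambda]$ has pointwise trace at most $e^{-1/(12\lambda)}$ on the diagonal.
\end{lemma}

\begin{proof}
The Fourier transform in $(x,y)$ turns $D_3$ into the operators
$$
D_\xi=-i\sigma_3\partial_t+\xi_1e^t\sigma_1+\xi_2e^{-t}\sigma_2
$$
on $L^2(\R;\C^2)$, for which $C_c^\infty$ is a core. Suppose that $\eta=|\xi_1\xi_2|$ is not zero. We have $i\sigma_3D_\xi\psi=\psi'-V\psi$, where
$$
V=|\xi_1|e^tJ_1+|\xi_2|e^{-t}J_2,\qquad J_1=\operatorname{sgn}(\xi_1)\sigma_2,\quad J_2=-\operatorname{sgn}(\xi_2)\sigma_1 .
$$
Put $J=J_1+J_2$ and $m(t)=|\xi_1|e^t+|\xi_2|e^{-t}$. Then $JV+VJ=2m$, $|J|=\sqrt2$ and $|V|\le m$. Integrating the derivative of $\langle J\psi,\psi\rangle$ over $\R$ gives
$$
\int m|\psi|^2\le\sqrt2\,\|\psi\|\,\|D_\xi\psi\|,
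\qquad\text{and so}\qquad
\sup|\psi|^2\le\int|\psi|\,|\psi'|\le3\,\|\psi\|\,\|D_\xi\psi\| .
$$

Let $E_\xi$ be the spectral projection of $D_\xi$ for $[-\lambda,\lambda]$, and let $\psi_1,\dots,\psi_n$ be orthonormal in its range. The second inequality holds on their span, so $\sum_j|\psi_j(t)|^2\le6\lambda$ for all $t$. The first gives $\int m|\psi_j|^2\le1/2$. The set where $m<1$ has length at most $\log^+(1/\eta)$. Hence
$$
n=\sum_j\|\psi_j\|^2\le6\lambda\log^+(1/\eta)+n/2 .
$$
So $E_\xi$ has rank at most $12\lambda\log^+(1/\eta)$. In particular, it vanishes unless $\eta\le\eta_0=e^{-1/(12\lambda)}$.

By homogeneity the pointwise trace is constant, equal to
$$
(2\pi)^{-2}\int_{\R^2}\int_0^1\tr E_\xi(t,t)\,dt\,d\xi .
$$
In each quadrant write $\xi=\sqrt\eta\,(\pm e^u,\pm e^{-u})$, so that $d\xi=d\eta\,du$. Changing $u$ translates $D_\xi$ in $t$, so the integral over $u$ and $t$ is the rank of $E_\xi$. The trace is thus at most
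$$
\pi^{-2}\int_0^{\eta_0}12\lambda\log(1/\eta)\,d\eta=\pi^{-2}(12\lambda+1)\,\eta_0\le\eta_0 .
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{sol}]
Set
$$
\Lambda=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad (b_{ij})=\begin{pmatrix}2&-1\\-1&-2\end{pmatrix}.
$$
The matrix $\Lambda$ preserves the non-degenerate symmetric form $(b_{ij})$. Let $v_\pm$ be eigenvectors of $\Lambda$, with eigenvalues $e^{\pm t_0}$, $t_0>0$. Let $Y$ be the quotient of $\T^2\times\T^2\times\R$ by $(u,z,t)\sim(\Lambda u,\Lambda z,t+t_0)$. Set $M=Y\times\T^3$, with coordinates $w_1,w_2,w_3$ on $\T^3$. Fix an irrational number $\kappa$. The vector fields
$$
e_1=e^t(v_+,\kappa v_+),\quad e_2=e^{-t}(v_-,\kappa v_-),\quad e_3=\partial_t,\quad e_4=\partial_{w_2}+\kappa\,\partial_{w_3}
$$
descend to $M$ and span a foliation $F$. Declare them orthonormal, and use them to define the spin structure.

On the universal cover of $M$, the leaves are the fibres of
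$$
(z-\kappa u,\ w_1,\ w_3-\kappa w_2):\R^8\longrightarrow\R^4 ,
$$
and the coordinates $(u,t,w_2)$ identify each of them isometrically with $\mathrm{Sol}\times\R$. The group $\pi_1(M)$ acts on $\R^4$ by volume preserving affine maps. It acts faithfully, because $\kappa$ is irrational and $\Lambda$ has infinite order. An affine map is determined by any of its germs. So the holonomy covers are these simply connected leaves, and $\cG\simeq M\times\R^4$ is Hausdorff.

The form
$$
\omega=\sum b_{ij}\,du_i\wedge dz_j+t_0^{-1}dt\wedge dw_1+dw_2\wedge dw_3
$$
descends to a symplectic form on $M$. It vanishes on the leaves, since there $dz=\kappa\,du$, $dw_1=0$ and $dw_3=\kappa\,dw_2$, and $(b_{ij})$ is symmetric. As $1$ is not an eigenvalue of $\Lambda$, the Wang sequence shows that $\oH^2(Y;\mathbb Q)\to\oH^2(\T^4;\mathbb Q)$ is injective. The first summand of $\omega$ restricts to an integral class on $\T^4$, so the class of $\omega$ is rational. Let $E$ be a Hermitian line bundle whose curvature is a non-zero multiple of $\omega$. Then $\int_M\ch(E)\neq0$, and \eqref{nonzero} gives (iii).

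On the universal cover, trivialize $E$ over the slice $u=t=w_2=0$, and extend by parallel transport along the leaves. This is a smooth trivialization in which $D$ is the untwisted Dirac operator of $\mathrm{Sol}\times\R$ on every leaf. So the kernel of $P_\ep$ is independent of the transverse variables, and is smooth on $\cG$.

Finally, $D^2$ is the sum of two copies of $D_3^2-\partial_{w_2}^2$. On each copy, the spectral projection for $[0,\lambda^2]$ is dominated by the tensor product of those of $D_3^2$ and $-\partial_{w_2}^2$. By Lemma \ref{density}, with $\lambda=\sqrt\ep$, the pointwise trace of $P_0+P_\ep$ is at most $(2\lambda/\pi)e^{-1/(12\lambda)}$. This proves (ii). Letting $\ep\to0$ shows that $P_0=0$, which completes (i).
\end{proof}

\begin{remark}
In this example, take the normal bundle spanned by the $\partial_{z_j}$, $\partial_{w_1}$ and $\partial_{w_3}$. The coefficients of $\pn D$ are then multiples of the functions $\omega(X,e_j)$, with $X$ one of these fields, and some of them grow like $e^{\pm t}$ on $\cG$. The preprint version of \cite{BH-II} states its theorem for all foliations with Hausdorff graph, but its estimates use that these coefficients are bounded. For Riemannian foliations this is \eqref{elliptic}.
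\end{remark}

\end{document}
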